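\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\geo}{\Geo(G,X)}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Recurrent locally testable geodesics]
{A Tits alternative for groups with recurrent locally testable geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call the geodesic language of a group recurrent if every long geodesic
word $w$ extends to a geodesic word $wuw$. We show that an amenable group
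whose geodesics are regular and recurrent is virtually abelian. When the
geodesics are locally testable and recurrent, we show that the group is
virtually abelian or contains a free group of rank two, and that it has the
falsification by fellow traveller property. In particular it has an at most
quadratic Dehn function and rational growth.

These conclusions cannot be reached by way of the conjecture that locally
testable groups are virtually direct products of free groups: we exhibit
infinite groups with property (T) whose geodesics are 2-locally testable and
recurrent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a finite inverse-closed generating set of a group $G$, and
$\geo$ is the language of geodesic words over $X$. We are interested in what
the language theoretic properties of $\geo$ reveal about $G$.

The most restrictive case is understood. Gilman, Hermiller, Holt and
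Rees~\cite{GHHR} proved that, for some $X$, the geodesics are the words
avoiding a finite list of subwords precisely when $G$ is virtually free.
Hermiller, Holt and Rees~\cite{HHR} went on to consider {\em locally
testable} geodesics, for which membership depends on the set of all subwords
of a fixed length $k$, together with a short prefix and suffix. They
identified the case $k=1$ with the free abelian groups, and conjectured that
every locally testable group is virtually a direct product of free groups.
For general $k$ they showed that there are only finitely many conjugacy
classes of torsion elements, and Ciobanu, Hermiller, Holt and
Rees~\cite{CHHR} later showed that the conjugacy geodesics form a regular
language. We have found no other general structural results for these groups
in the literature.

The conjecture would imply that a locally testable group has an at most
quadratic Dehn function, and that it is virtually abelian unless it contains a
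non-abelian free group. We prove both statements under one further hypothesis
on the language. We say that $\geo$ is {\em recurrent} if, for every
sufficiently long geodesic word $w$, there is a word $u$ for which $wuw$ is
geodesic. This is a discrete form of the duality condition used in the study
of manifolds of nonpositive curvature, which asks that the geodesic flow be
nonwandering (see~\cite{Ballmann}). It holds for the free, free abelian and
dihedral Artin groups and their direct products, with the generating sets used
in~\cite{HHR}.

Our first result, proved in Section~\ref{sec:amenable}, needs only
regularity.

\medskip
\noindent{\bf Theorem \ref{thm:amenable}.} {\it
If $\geo$ is regular and recurrent and $G$ is amenable, then $G$ is virtually
abelian.}
\medskip

The pair $(G,X)$ has the {\em falsification by fellow traveller property}
(FFTP) if there is a constant $K$ such that every non-geodesic path in the
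Cayley graph $K$-fellow travels with a shorter path having the same endpoints.
Neumann and Shapiro~\cite{NS} showed that FFTP makes $\geo$ regular, and
Elder~\cite{Elder05} showed that the converse fails. In
Section~\ref{sec:fftp} we obtain a converse in our setting.

\medskip
\noindent{\bf Theorem \ref{thm:fftp}.} {\it
If $\geo$ is locally testable and recurrent, then $(G,X)$ has FFTP.}
\medskip

By \cite{NS} and \cite{Elder02}, it follows that $G$ has a rational growth
series over $X$, is finitely presented with an at most quadratic Dehn
function, and is of type $F_3$. Section~\ref{sec:free} contains our main
algebraic result.

\medskip
\noindent{\bf Theorem \ref{thm:tits}.} {\it
Suppose that $\geo$ is locally testable and recurrent. Then every non-amenable
subgroup of $G$ contains a free group of rank two that is undistorted in $G$.
In particular, $G$ is virtually abelian or contains a free group of rank two.}
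\medskip

Finally, in Section~\ref{sec:kazhdan}, we show that the groups covered by
these theorems go well beyond those predicted by the conjecture.

\medskip
\noindent{\bf Theorem \ref{thm:kazhdan}.} {\it
There are infinite groups $G$ with property {\rm(T)} for which $\geo$ is
2-locally testable and recurrent for some $X$. No such group is virtually a
direct product of free groups.}
\medskip

The proofs rest on the behaviour of Busemann functions. We show in
Section~\ref{sec:busemann} that the word metric is determined by finitely many
families of these functions. Two members of one family that both increase at
unit speed along a path agree, up to a constant, on a ball whose radius is
proportional to the length of the path. Each family thus behaves like a
projective space on which a linear group acts with proximal elements.

Several ideas are borrowed from the theory of linear groups: playing an
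invariant measure against a contracting element, after
Furstenberg~\cite{Furst}; ping-pong, after Tits~\cite{Tits}; and finding the
players by a random walk, after Guivarc'h~\cite{Guivarch}. The local-to-global
step in Section~\ref{sec:free} is analogous to that of Kapovich, Leeb and
Porti~\cite{KLP}. Dickson's lemma was used in~\cite{NS} to prove FFTP for
abelian groups. The passage from finite orbits of Busemann functions to
homomorphisms is well known; see for example~\cite{RY}.

We do not obtain a classification of locally testable groups, and we have not
been able to remove the hypothesis of recurrence. Nor do we determine the
amenable subgroups of $G$ when $G$ itself is non-amenable.

\section{Definitions and examples}\label{sec:defs}

We write $|w|$ for the length of a word or path, $d$ for the word metric,
$B(x,r)$ for the closed ball of radius $r$, and $I(x,y)$ for the set of
vertices lying on geodesics from $x$ to $y$. The {\em excess} of a path is its
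length minus the distance between its endpoints. We often identify a path with
its label.

For a word $w$, let $\sub_k(w)$ be its set of subwords of length $k$, and let
$\pre_k(w)$ and $\suf_k(w)$ be its prefix and suffix of length $k$ (or $w$
itself, if $w$ is shorter). Write $v\sim_k w$ if $v$ and $w$ have the same
$\sub_k$, $\pre_{k-1}$ and $\suf_{k-1}$. A language is {\em $k$-locally
testable} if it is a union of $\sim_k$-classes. It is then regular, and
$k'$-locally testable for all $k'\ge k$. When $\geo$ is recurrent, $m$ denotes
an integer such that every geodesic word $w$ with $|w|\ge m$ extends to a
geodesic word $wuw$.

In a free or free abelian group with its standard generators, we can take $u$
to be $w$ written backwards. The same choice works in the dihedral Artin group
$A_n$. There a freely reduced word is geodesic exactly when $p+p'\le n$, where
$p$ and $p'$ are the lengths, truncated at $n$, of its longest positive and
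negative alternating subwords \cite[Proposition 4.3]{MM}, and these numbers
are the same for $wuw$ as for $w$. For the generating set of a direct product
used in \cite[Section 4]{HHR}, a word is geodesic exactly when one of its two
projections is, so recurrence passes to direct products.

Recurrence does not follow from local testability. In the infinite dihedral
group $\langle a,t\mid t^2=1,\ tat=a^{-1}\rangle$ the geodesics over
$\{a^{\pm1},t\}$ are 2-locally testable, but none contains $t$ twice. (The
geodesics over two generating involutions are recurrent.)

Let $h:G\to\Z$ be 1-Lipschitz. The {\em deficit} of $h$ on a path $\gamma$
from $x$ to $y$ is $|\gamma|-(h(y)-h(x))$. If it is zero we say that $h$ {\em
ascends} along $\gamma$, and then $\gamma$ is geodesic. In general the deficit
is an upper bound for the number of edges of $\gamma$ along which $h$ fails to
ascend.

Let $e$ be a non-empty word all of whose powers are geodesic. Given $g\in G$,
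put $z_N=ge^{-N}$. For each $x$, the integers $d(z_N,x)-N|e|$ are
non-increasing in $N$ and bounded below, so they are eventually constant.
Their limit is a 1-Lipschitz function of $x$, a {\em Busemann function}. We
write $b_e$ for this function when $g=1$, and $\cB(e)$ for the set of all
these functions and their sums with integer constants. The set $\cB(e)$ is
invariant under translation by $G$.

\begin{lemma}\label{lem:busemann}
Let $h\in\cB(e)$ be defined by the points $z_N$, and let $x\in G$.
\begin{enumerate}
\item There is a word $v$, labelling a path from some $z_N$ to $x$, such that
$e^Mv$ is geodesic for all $M$.
\item For any such $v$, the function $h$ ascends along the path from $x$
labelled $w$ if and only if $e^Mvw$ is geodesic for all $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $N$ beyond the point at which the sequence defining $h(x)$
becomes constant, and let $v$ be geodesic. For (2), let $y=xw$. Since
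$d(z_{N+M},x)=M|e|+|v|$, the difference $d(z_{N+M},y)-d(z_{N+M},x)$ is
non-increasing in $M$. It is at most $|w|$, with equality exactly when $e^Mvw$
is geodesic, and its limit is $h(y)-h(x)$.
\end{proof}

We call a non-empty word $e$ {\em synchronising} if $e^2$ is geodesic and if
$vew$ is geodesic whenever $ve$ and $ew$ are. All powers of such a word are
geodesic.

\begin{lemma}\label{lem:straighten}
Suppose that $e$ is synchronising, $ve^N$ is geodesic, and $ve^Nw$ has excess
at most $D<N$. Then the element $ve^Nw$ is represented by a geodesic word with
prefix $ve^{N-D}$.
\end{lemma}
\begin{proof}
If $ve^Nw$ is not geodesic then neither is $ew$. Replace $ew$ by a shorter
word $w_1$ representing the same element, and apply induction on $D$ to
$ve^{N-1}w_1$.
\end{proof}

\section{Amenable groups with recurrent geodesics}\label{sec:amenable}

In this section we prove the following.

\begin{theorem}\label{thm:amenable}
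If $\geo$ is regular and recurrent and $G$ is amenable, then $G$ is virtually
abelian.
\end{theorem}

We first need a supply of synchronising words.

\begin{lemma}\label{lem:sync}
Suppose that $\geo$ is regular and recurrent. There are a finite set $\cE$ of
synchronising words and a constant $K$ with the following properties.
\begin{enumerate}
\item If $w$ is geodesic and $|w|\ge m$, then $eaw$ is geodesic for some
$e\in\cE$ and some word $a$.
\item If $e\in\cE$ and $ev$ is geodesic, then $evue$ is geodesic for some word
$u$ with $|u|\le K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the syntactic monoid of $\geo$. It is finite, and a word is
geodesic exactly when its image in $S$ is non-zero. We use the standard fact
that, in a finite monoid, if $p$ and $pq$ generate the same two-sided ideal
then $p\in pqS$, together with its left-right dual~\cite{Pin}.

Let $w$ be geodesic with $|w|\ge m$. Among the geodesic words containing $w$,
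choose $W$ so that the ideal $SWS$ is minimal. Every geodesic word containing
$W$ then generates this same ideal. Choose $u$ with $WuW$ geodesic. We have
$W=_SWuWt$ for some $t$, and so $W=_S(Wu)^NWt^N$ for all $N$. Hence some power
$e$ of $Wu$ is a non-zero idempotent of $S$. If $ve$ is geodesic then $ve$ and
$e$ generate the same ideal, so $e=_Ssve$ for some $s$. Thus $ew'\ne_S0$
implies $vew'\ne_S0$, and $e$ is synchronising. As $e$ contains $w$ and $e^2$
is geodesic, some word $eaw$ is geodesic.

These properties depend only on the image of $e$ in $S$. Let $\cE$ consist of
one word of length at least $m$ for each idempotent that arises. Then (1)
holds. For (2), recurrence gives a geodesic word $evuev$, and $u$ can be
replaced by a word of length at most $|S|$ with the same image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
The 1-Lipschitz functions $h:G\to\Z$ with $h(1)=0$ form a compact space under
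pointwise convergence, on which $G$ acts by
$(g\cdot h)(x)=h(g^{-1}x)-h(g^{-1})$. Fix $e\in\cE$. We claim that the orbit
of $b_e$ is finite.

Let $\Omega$ be the closure of this orbit, and let $\nu$ be an invariant
probability measure on $\Omega$. Let $U$ be the clopen set of those
$h\in\Omega$ that ascend along the path from $1$ labelled $e$. Given $h$ in
the orbit, choose $v$ as in Lemma~\ref{lem:busemann}, with $x=1$. By
Lemma~\ref{lem:sync}(2) there is a word $u$ of length at most $K$ such that
$evue$, and hence every $e^Mvue$, is geodesic. So $h\in u\cdot U$. Finitely
many translates of $U$ therefore cover the orbit, and so they cover $\Omega$.
Hence $\nu(U)>0$.

Now let $h\in U$ lie in the orbit, and let $N>2r$. The words $e^Mve$ are
geodesic, and hence so are the words $e^Mve^N$. If $|w|\le r$ then $e^Mve^Nw$
has excess at most $2r$, so by Lemma~\ref{lem:straighten} it can be replaced
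by a geodesic with prefix $e^Mv$. It follows that $h(y)=d(1,y)$ for all
$y\in B(e^N,r)$. In other words,
\[
(e^{-N}\cdot h)(x)=d(e^{-N},x)-N|e| \qquad (x\in B(1,r)).
\]
By density this holds for every $h\in U$. For large $N$ the right hand side is
$b_e(x)$. Thus the set of functions agreeing with $b_e$ on $B(1,r)$ contains
$e^{-N}\cdot U$, and has measure at least $\nu(U)$. Letting $r\to\infty$ gives
$\nu(\{b_e\})>0$, which proves the claim.

Let $h_1,\ldots,h_n$ be the members of the orbits of the functions $b_e$ with
$e\in\cE$, and let $G_0$ be the subgroup of finite index that fixes them all.
Each $h_i$ restricts to a homomorphism $G_0\to\Z$. By
Lemmas~\ref{lem:sync}(1) and~\ref{lem:busemann}, if $d(1,g)\ge m$ then
$h_i(g)=d(1,g)$ for some $i$. So the resulting homomorphism $G_0\to\Z^n$ has
finite kernel. A finitely generated finite-by-abelian group is virtually
abelian.
\end{proof}

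\section{Busemann functions of locally testable groups}\label{sec:busemann}

In Sections \ref{sec:busemann}--\ref{sec:free} we assume that $\geo$ is
$k$-locally testable and recurrent. After increasing $k$, we may suppose that
$k\ge\max(m,2)$.

\begin{lemma}\label{lem:classes}
There are finitely many synchronising words $e_i$ $(i\in\Lambda)$, each of
length at least $k$, such that the languages
\[
L_i=\{w : |w|\ge k,\ \sub_k(w)\subseteq\sub_k(e_i)\}
\]
have the following properties.
\begin{enumerate}
\item Their union is the set of geodesic words of length at least $k$.
\item Every geodesic word containing $e_i$ lies in $L_i$.
\item If $w\in L_i$ then there is a word $a$ with $|a|\le|e_i|$ such that
$e_i^Maw\in L_i$ for all $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a word $c$ periodic if $|c|\ge k$ and all of its powers are geodesic. Let
$w$ be geodesic with $|w|\ge k$, choose $u$ with $wuw$ geodesic, and put
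$c=wu$. Then $c^Nw\sim_k wuw$ for all $N\ge1$. So $c$ is periodic, and
$\sub_k(w)\subseteq\sub_k(c^2)$.

Conversely, let $c$ be periodic and let $w$ be any word with $|w|\ge k$ and
$\sub_k(w)\subseteq\sub_k(c^2)$. Choose $a$ and $b$, with $|a|<|c|$, such that
$a\,\pre_k(w)$ is a prefix and $\suf_k(w)\,b$ is a suffix of $c^2$. Then
$c^Mawbc^2\sim_k c^2$ for all $M\ge2$. In particular $w$ is geodesic.

For each maximal member of the family of sets $\sub_k(c^2)$, with $c$
periodic, choose one such $c$ and take $c^2$ as one of the words $e_i$. Then
(1) and (3) hold, and (2) follows from maximality. If $ve_i$ and $e_iw$ are
geodesic then both lie in $L_i$, and hence so does $ve_iw$. So $e_i$ is
synchronising.
\end{proof}

The {\em type} of a word $w$ of length at least $k$ is the set of
$i\in\Lambda$ with $w\in L_i$. We write $H_i=\cB(e_i)$.

\begin{lemma}\label{lem:local}
Let $\gamma$ be a path of length at least $k$.
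\begin{enumerate}
\item If some $h\in H_i$ ascends along $\gamma$, then $\gamma\in L_i$.
\item If $\gamma\in L_i$ and $h\in H_i$ ascends along the first $k$ edges of
$\gamma$, then $h$ ascends along $\gamma$.
\item If $\gamma\in L_i$ then some $h\in H_i$ ascends along $\gamma$.
\end{enumerate}
In particular, if $d(x,y)\ge k$ then $h(y)-h(x)=d(x,y)$ for some $i$ and some
$h\in H_i$.
\end{lemma}
\begin{proof}
Take $v$ as in Lemma~\ref{lem:busemann} for the initial vertex of $\gamma$. In
(1) the word $e_iv\gamma$ is geodesic, so it lies in $L_i$. In (2) the words
$e_i^Mv\,\pre_k(\gamma)$ and $\gamma$ lie in $L_i$, and hence so does
$e_i^Mv\gamma$. For (3), use the Busemann function of the ray
$\cdots e_ie_ia$ supplied by Lemma~\ref{lem:classes}(3).
\end{proof}

The next proposition is the main tool in the rest of the paper.

\begin{proposition}\label{prop:contract}
There is an integer $C\ge1$ with the following property. If $h,h'\in H_i$ both
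ascend along a path of length at least $C(r+1)$ ending at $p$, then $h'-h$ is
constant on $B(p,r)$.
\end{proposition}
\begin{proof}
We take $C\ge k$. Let $\gamma$ be the path, starting at $x$, and write
$e=e_i$. Choose $a$ for $\gamma$ as in Lemma~\ref{lem:classes}(3). By
comparing each of our two functions with a third, we may assume that $h$ is
defined by the points $z_N=xa^{-1}e^{-N}$. Put $\delta=h'-h$, and normalise so
that $\delta=0$ on $\gamma$.

Say that a vertex $y$ is {\em locked} if $h$ and $h'$ both ascend along some
path of length $k$ ending at $y$. By Lemma~\ref{lem:local}(1) and (2), they
then ascend along the same edges leaving $y$. If $y$ and $y'$ are adjacent
locked vertices, we apply this to the edge between them in both directions and
find that $\delta(y)=\delta(y')$. So it is enough to prove that each
$y\in B(p,r)$ is locked.

Let $w$ be a geodesic from $p$ to $y$. The path $e^Na\gamma w$ from $z_N$ to
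$y$ has excess at most $2r$. By Lemma~\ref{lem:straighten},
$z_{2r}\in I(z_N,y)$ for all $N>2r$. Hence $h$ ascends along a geodesic
$\alpha$ from $z_{2r}$ to $y$, and $|\alpha|\ge|\gamma|-r$. Since $\delta$ is
2-Lipschitz,
\[
\delta(z_{2r})-\delta(y)\le D:=2(2r+1)|e|+2r .
\]
The left hand side is the deficit of $h'$ on $\alpha$. If $C$ is large enough,
independently of $r$ and $i$, then $|\alpha|\ge k(D+1)$, so $h'$ ascends along
$k$ consecutive edges of $\alpha$. By Lemma~\ref{lem:local} it ascends along
the remainder of $\alpha$, and so $y$ is locked.
\end{proof}

\begin{corollary}\label{cor:contract}
For each $D$ there is an integer $N(D)$ with the following property. If
$h,h'\in H_i$ both have deficit at most $D$ on a path of length at least
$N(D)$ ending at $p$, then $h'-h$ is constant on $B(p,1)$.
\end{corollary}
\begin{proof}
Put $r_0=0$, $r_{j+1}=r_j+C(r_j+2)$ and $N(D)=r_{2D+1}$. For $0\le j\le2D$,
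consider the subpath lying between $r_{j+1}$ and $r_j$ steps before $p$. Both
functions ascend along at least one of these subpaths. By
Proposition~\ref{prop:contract}, their difference is constant on the ball of
radius $r_j+1$ about its endpoint, and this ball contains $B(p,1)$.
\end{proof}

\section{Falsification by fellow travellers}\label{sec:fftp}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:fftp}
If $\geo$ is locally testable and recurrent, then $(G,X)$ has FFTP.
\end{theorem}

We first find shortcuts passing close to one prescribed vertex, and then show
how to join such shortcuts together.

\begin{proposition}\label{prop:improve}
There is an integer $R\ge1$ with the following property. If $p$ is a vertex of
a non-geodesic path from $z$ to $t$, of length $l$, then $d(z,q)+d(q,t)<l$ for
some $q\in B(p,R)$.
\end{proposition}
\begin{proof}
Suppose not. Then for each $n$ there is a non-geodesic path $\alpha_n\beta_n$
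from $z_n$ to $t_n$, where $\alpha_n$ ends at $p_n$, such that
\begin{equation}\label{eq:stuck}
d(z_n,q)+d(q,t_n)\ge|\alpha_n|+|\beta_n|\qquad\text{for all }q\in B(p_n,n).
\end{equation}
By \eqref{eq:stuck}, the paths $\alpha_n$ and $\beta_n$ are geodesics of
length greater than $n$, and the part of $\alpha_n\beta_n$ within $n$ steps of
$p_n$ is geodesic.

A subsequence of the labels, centred at $p_n$, converges to a bi-infinite
word. Every bi-infinite word has a uniformly recurrent word in its orbit
closure; uniform recurrence means that each subword occurs with bounded gaps.
So after moving the points $p_n$ along their paths, translating and
renumbering, we may assume that $p_n=1$ and that, within $n$ steps of $1$, the
path $\alpha_n\beta_n$ coincides with a fixed bi-infinite geodesic $\ell$.
Here $\ell(0)=1$ and the label of $\ell$ is uniformly recurrent. Choose
$T_0\ge k$ such that each subword of $\ell$ of length $T_0$ contains all of
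the subwords of $\ell$ of length $k$. We write $\bar\gamma$ for the reverse of
a path $\gamma$, and consider only $n\ge k$.

Let $A$ and $\bar A$ be the types of the subwords of length $T_0$ of $\ell$
and $\bar\ell$. For $i\in A$, let $a_n(i)$ be the least deficit on $\alpha_n$
of a function in $H_i$ that ascends along the last $k$ edges of $\alpha_n$.
For $i\in\bar A$, define $b_n(i)$ in the same way using $\bar\beta_n$. These
functions exist by Lemma~\ref{lem:local}(3). By Dickson's lemma we can pass to
a subsequence along which all of the $a_n(i)$ and $b_n(i)$ are non-decreasing.
Denote the data belonging to its first term by $\alpha$, $\beta$, $z$, $a(i)$
and $b(i)$, and put $M=|\alpha|+|\beta|$.

Choose $T\ge\max\{C(M+1),\,M+2N(2M)\}$ such that $\ell[T,T+k]$ has the same
label as $\ell[0,k]$. Let $\pi$ be the path from $z$ consisting of $\alpha$,
then $\ell[0,T]$, and then a translate of $\beta$, and let $t$ be its
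endpoint. As $\sub_k(\pi)\supseteq\sub_k(\alpha\beta)$, the path $\pi$ lies in
no $L_i$ and is not geodesic. Let $\sigma$ be a geodesic from $z$ to $t$. Then
$T-M\le|\sigma|<T+M$, so we can fix a vertex $q$ of $\sigma$ at distance at
least $N(2M)$ from each end.

We claim that if $h,h'\in H_i$ both ascend along $\ell[0,T]$, or both ascend
along its reverse, then
\begin{equation}\label{eq:agree}
h(q)-h(1)=h'(q)-h'(1).
\end{equation}
In the first case both functions have deficit at most $2M$ on $\sigma$, so by
Corollary~\ref{cor:contract} their difference takes the same value at $q$ and
$t$. By Proposition~\ref{prop:contract} it takes that value at $\ell(T)$, and
hence at $1$. The second case is similar, using $\bar\sigma$ and $z$.

Now let $n$ be large. Choose $i$ and $h\in H_i$ with $h(q)-h(z_n)=d(z_n,q)$.
The deficit of $h$ on $\alpha_n$ is at most $2d(1,q)$, so $h$ ascends along a
subpath of $\ell[-n,0]$ of length $T_0$. By Lemma~\ref{lem:local}, $i\in A$
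and $h$ ascends along $\ell[-k,T]$. Its deficit on $\alpha_n$ is therefore at
least $a_n(i)\ge a(i)$. Let $h'\in H_i$ be a function realising $a(i)$; it too
ascends along $\ell[-k,T]$. Using \eqref{eq:agree}, we get
\begin{align*}
d(z_n,q)&\le h(q)-h(1)+|\alpha_n|-a(i)\\
&=h'(q)-h'(z)-|\alpha|+|\alpha_n|\ \le\ d(z,q)-|\alpha|+|\alpha_n|.
\end{align*}

Next choose $i$ and $h\in H_i$ with $h(q)-h(t_n)=d(t_n,q)$. For large $n$,
this function ascends along the reverse of a subpath of $\ell[T,n]$ of length
$T_0$. Hence $i\in\bar A$, the function $h$ ascends along the reverse of
$\ell[0,T+k]$, and its deficit on $\bar\beta_n$ is at least $b(i)$. Let $h'$
be the translate by $\ell(T)$ of a function realising $b(i)$. It ascends along
the reverse of $\ell[0,T+k]$, and $h'(1)=h'(t)+|\beta|-b(i)+T$. So
\begin{align*}
d(t_n,q)&\le h(q)-h(1)+|\beta_n|-b(i)\\
&=h'(q)-h'(t)-|\beta|-T+|\beta_n|\ \le\ d(t,q)-|\beta|-T+|\beta_n|.
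\end{align*}
Adding the two estimates gives
\[
d(z_n,q)+d(q,t_n)\le|\alpha_n|+|\beta_n|+|\sigma|-(T+M)<|\alpha_n|+|\beta_n|.
\]
Since $q$ does not depend on $n$, this contradicts \eqref{eq:stuck}.
\end{proof}

Repeated application of the proposition, each time to a path made of two
geodesics meeting at the vertex just found, gives the following. It says in
particular that $G$ has stable intervals in the sense of Lang~\cite{Lang}.

\begin{corollary}\label{cor:interval}
Every vertex of a path from $z$ to $t$ of excess at most $D$ lies within $RD$
of $I(z,t)$. In particular, if $z$ and $t$ are within $r$ of the two ends of a
geodesic $\gamma$, then every vertex of $\gamma$ lies within $4Rr$ of
$I(z,t)$.
\end{corollary}

Call a set $\cC$ of geodesics {\em stable} if for each $r$ there is an $r'$
with the following property: whenever $\gamma\in\cC$ and $z,t$ are within $r$
of its initial and final vertices, some geodesic from $z$ to $t$ lies in the
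$r'$-neighbourhood of $\gamma$. Finite unions of stable sets are stable, and
so is any set of geodesics of bounded length. If $\cC$ is stable then, for
each $J$, so is the set of geodesics that are concatenations of at most $J$
members of $\cC$. To see this, use Corollary~\ref{cor:interval} to choose a
vertex of $I(z,t)$ near the first junction, and apply induction on $J$.

\begin{proposition}\label{prop:stable}
The set of all geodesics is stable.
\end{proposition}
\begin{proof}
Let $\cC_j$ be the set of geodesics that either have length less than $k$ or
have a type with at least $j$ elements. Then $\cC_{|\Lambda|+1}$ is stable and
$\cC_1$ contains every geodesic. We assume that $\cC_{j+1}$ is stable, where
$j\ge1$, and prove that $\cC_j$ is.

Fix $A\subseteq\Lambda$ with $|A|=j$. By Lemma~\ref{lem:local}(3), it is
enough to treat geodesics $\gamma$ equipped with functions $h_i\in H_i$
$(i\in A)$ that all ascend along $\gamma$. For vertices $x,y$ define
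\[
E(x,y)=\sum_{i\in A}\bigl(d(x,y)-h_i(y)+h_i(x)\bigr).
\]
This is a non-negative integer, and is additive along geodesics. If $z,t$ are
within $r$ of the ends of $\gamma$, then $E(z,t)\le4rj$. It therefore suffices
to find $r'$ depending only on $r$ and $E(z,t)$. We do so by induction on
$E(z,t)$, for all $r$ simultaneously; the argument also covers the case
$E(z,t)=0$.

Starting at the beginning of $\gamma$, repeatedly cut off the shortest prefix
that has length at least $k$ and type exactly $A$. We call these pieces {\em
blocks}. Each block is a member of $\cC_{j+1}$ followed by a single edge, and
the piece left at the end belongs to $\cC_{j+1}$. Put
\[
\rho_1=4Rr,\qquad \rho_2=4R\rho_1,\qquad J=(4\rho_2+1)\,C(\rho_2+1).
\]
If there are fewer than $J$ blocks, then $\gamma$ is a concatenation of
boundedly many members of $\cC_{j+1}$ and we are done. Otherwise divide
$\gamma$, at ends of blocks, by vertices $p_0,\ldots,p_M$, where $p_0$ and
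$p_M$ are its endpoints and each part contains at least $J$ and fewer than
$2J$ blocks.

Put $t_0=q_0=z$ and $t_M=t$. For $0<s<M$, use Corollary~\ref{cor:interval} to
choose $t_s\in I(z,t)$ within $\rho_1$ of $p_s$, and then
$q_s\in I(z,t_{s+1})$ within $\rho_2$ of $p_s$.

We claim that if $E(z,t_{s+1})=0$, and $y$ is within $\rho_2$ of $p_{s'}$ for
some $s'>s$, then $q_s\in I(z,y)$. Since $d(q_s,y)\ge Jk-2\rho_2\ge k$, we can
choose $i\in\Lambda$ and $h\in H_i$ with $h(y)-h(q_s)=d(q_s,y)$. The deficit
of $h$ on the part of $\gamma$ from $p_s$ to $p_{s'}$ is at most $4\rho_2$. So
$h$ ascends along $C(\rho_2+1)$ consecutive blocks between $p_s$ and
$p_{s+1}$. By Lemma~\ref{lem:local}, $i\in A$ and $h$ ascends along the rest
of $\gamma$. Proposition~\ref{prop:contract} now shows that $\delta=h-h_i$
takes the same value at $y$ and at $t_{s+1}$. Since $E(z,t_{s+1})=0$, the
function $h_i$ ascends along a geodesic from $z$ through $q_s$ to $t_{s+1}$.
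In particular $\delta(q_s)\ge\delta(t_{s+1})=\delta(y)$. Hence
\[
d(q_s,y)=h(y)-h(q_s)\le h_i(y)-h_i(q_s)\le d(z,y)-d(z,q_s),
\]
which proves the claim.

Let $\nu$ be the least index with $E(z,t_\nu)>0$, or let $\nu=M$ if there is
none. If $\nu\ge2$ then the claim shows that
$z=q_0,q_1,\ldots,q_{\nu-2},t_\nu$ lie in this order on a geodesic. If $\nu=1$
we use just the list $z,t_1$. Consecutive vertices of the list lie within
$\rho_2$ of the ends of a subpath of $\gamma$ that is a concatenation of at
most $6J$ members of $\cC_{j+1}$. So some geodesic from $z$ to $t_\nu$ lies in
a neighbourhood of $\gamma$ whose size depends only on $r$.

If $\nu=M$ we have finished. Otherwise $E(t_\nu,t)<E(z,t)$, and we apply the
inductive hypothesis, with $\rho_1$ in place of $r$, to the part of $\gamma$
from $p_\nu$ to $p_M$. As $t_\nu\in I(z,t)$, the two geodesics that we have
found concatenate to give a geodesic from $z$ to $t$.
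\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fftp}]
Let $r'$ be the constant given by Proposition~\ref{prop:stable} for $r=1$.
Given a non-geodesic path, let $\gamma x$ be its shortest non-geodesic prefix,
where $x\in X$. There is a geodesic $\sigma$, with the same endpoints as
$\gamma x$, lying in the $r'$-neighbourhood of $\gamma$. Since $\sigma$ and
$\gamma$ are geodesics from the same vertex, $d(\sigma(s),\gamma(s))\le2r'$
whenever both are defined. Replacing $\gamma x$ by $\sigma$ shortens the path
by one or two edges, and the new path $(2r'+2)$-fellow travels with the old
one.
\end{proof}

\section{Free subgroups}\label{sec:free}

We now turn to the Tits alternative.

\begin{theorem}\label{thm:tits}
Suppose that $\geo$ is locally testable and recurrent. Then every non-amenable
subgroup of $G$ contains a free group of rank two that is undistorted in $G$.
In particular, $G$ is virtually abelian or contains a free group of rank two.
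\end{theorem}

Say that $h$ {\em $D$-ascends} from $x$ to $y$ if $h(y)-h(x)\ge d(x,y)-D$. The
following lemma takes the place of ping-pong. Its essential feature is that
the error $D$ does not grow.

\begin{lemma}\label{lem:relay}
There is a constant $C'\ge2$ with the following property. Suppose that
$h,h'\in H_i$ both $D$-ascend from $x$ to $y$, that $h'$ $D$-ascends from $y$
to $w$, and that $d(x,y)$ and $d(y,w)$ are at least $C'(D+1)$. Then $h$
$D$-ascends from $y$ to $w$.
\end{lemma}
\begin{proof}
Let $z_N$ be the points defining $h'$. For large $N$, the function $h'$
differs by a constant from $d(z_N,\cdot\,)$ on the finite set
$B(x,RD)\cup\{y\}$. So a path from $z_N$ to $y$ made of two geodesics meeting
at $x$ has excess at most $D$. By Corollary~\ref{cor:interval} there is a
vertex $x'\in B(x,RD)\cap I(z_N,y)$, and $h'$ ascends along a geodesic
$\alpha$ from $x'$ to $y$. In the same way, $h'$ ascends along a geodesic
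$\beta$ from some $y'\in B(y,RD)$ to $w$. If $C'$ is large then $\alpha$ and
$\beta$ have length at least $k$, and so they lie in $L_i$.

The deficit of $h$ on $\alpha$ is at most $(2R+1)D$. Hence $h$ ascends along
$k$ consecutive edges among the first $k((2R+1)D+1)$ edges of $\alpha$, and so
along the remainder of $\alpha$. For sufficiently large $C'$ this remainder
has length at least $C(RD+k+1)$. By Proposition~\ref{prop:contract},
$\delta=h-h'$ is constant on $B(y,RD+k)$. In particular $h$ ascends along the
first $k$ edges of $\beta$, and therefore along the whole of $\beta$. Thus
$\delta(w)=\delta(y')=\delta(y)$, and $h(w)-h(y)=h'(w)-h'(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tits}]
A non-amenable group has a finitely generated non-amenable subgroup, so let
$H\le G$ be finitely generated and non-amenable. Let $w_n$ be the position
after $n$ steps of the simple random walk on $H$, with respect to a finite
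inverse-closed generating set of $H$. Note that $w_n$ and $w_n^{-1}$ have the
same distribution. For $i\in\Lambda$ and $g\in G$, put
\[
\sigma_i(g)=\max_{h\in H_i}\bigl(h(g)-h(1)\bigr).
\]
Then $|\sigma_i(g)|\le d(1,g)$, and $\sigma_i(gg')\le\sigma_i(g)+\sigma_i(g')$
because $H_i$ is invariant under translation. By Kingman's subadditive ergodic
theorem~\cite{Kingman}, the ratios $d(1,w_n)/n$ and $\sigma_i(w_n)/n$ converge
almost surely to constants $\lambda$ and $\lambda_i$.

By Kesten's theorem~\cite{Kesten} there is a constant $\theta<1$ such that
$w_n$ takes each value with probability at most $\theta^n$. Since
$|B(1,r)|\le(|X|+1)^r$, it follows that $\lambda>0$. By
Lemma~\ref{lem:local}, $d(1,g)=\max_i\sigma_i(g)$ whenever $d(1,g)\ge k$. We
can therefore fix $i$ with $\lambda_i=\lambda$.

Choose $\varepsilon>0$ with $\lambda-\varepsilon>3C'\varepsilon$. Let
$g_1,g_2,g_3,g_4$ be independent copies of $w_n$. Call $(a,b)$ an {\em
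admissible pair} if $a=g_s^{\pm1}$ and $b=g_{s'}^{\pm1}$ with $s\ne s'$. For
each admissible pair, $ab$ has the distribution of $w_{2n}$. So, for large
$n$, we can choose the $g_s$ such that
\[
|d(1,a)-\lambda n|\le\varepsilon n
\qquad\text{and}\qquad
\sigma_i(ab)\ge(2\lambda-\varepsilon)n
\]
for all admissible pairs. Put $D=\lfloor3\varepsilon n\rfloor$. We may assume
that $(\lambda-\varepsilon)n\ge C'(D+1)$. A function $h_{a,b}\in H_i$
realising $\sigma_i(ab)$ then $D$-ascends both from $1$ to $a$ and from $a$ to
$ab$.

Let $a_1,\ldots,a_l$, with $l\ge2$, be a sequence whose consecutive pairs are
admissible. Put $x_j=a_1\cdots a_j$ and $h=h_{a_1,a_2}$. We claim that $h$
$D$-ascends from $x_{j-1}$ to $x_j$ for every $j$. This is true for $j=1$. To
pass from $j$ to $j+1$, apply Lemma~\ref{lem:relay} with $h'$ the translate of
$h_{a_j,a_{j+1}}$ by $x_{j-1}$. Hence
\[
d(1,x_l)\ge h(x_l)-h(1)\ge l\bigl((\lambda-\varepsilon)n-D\bigr)\ge l .
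\]
Every non-empty reduced word in $u=g_1g_2$ and $v=g_3g_4$ expands to such a
sequence. So $u$ and $v$ freely generate an undistorted free subgroup.

The last assertion of the theorem now follows from
Theorem~\ref{thm:amenable}.
\end{proof}

\section{Locally testable groups with property (T)}\label{sec:kazhdan}

We end with the examples promised in the introduction.

\begin{theorem}\label{thm:kazhdan}
There are infinite groups $G$ with property {\rm(T)} for which $\geo$ is
2-locally testable and recurrent for some $X$. No such group is virtually a
direct product of free groups.
\end{theorem}
\begin{proof}
Let $q$ be a prime power, $F=\F_q((t))$, $\cO=\F_q[[t]]$ and
$K=\mathrm{GL}_3(\cO)$. Cartwright, Mantero, Steger and Zappa~\cite{CMSZ}
constructed a subgroup of $\mathrm{PGL}_3(F)$ that acts simply transitively on
the vertices of the Bruhat--Tits building. Let $G$ be its type-preserving
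subgroup, which has index three. Then $G$ acts simply transitively on the
vertices of the same type as $\cO^3$, which we identify with the lattices
$A\cO^3$ with $\det A\in\cO^\times$.

As a cocompact lattice in $\mathrm{PGL}_3(F)$, the group $G$ is infinite and
has property (T) \cite[Chapter 1]{BHV}. The subgroups of finite index in an
infinite group with property (T) are infinite and have finite abelianisation,
so none of them is a direct product of free groups.

Represent each $g\in G$ by a matrix with determinant in $\cO^\times$, which is
unique up to a scalar in $\cO^\times$. We can write
\[
g=k_1\,\mathrm{diag}(t^{-a},t^{-b},t^{-c})\,k_2,
\]
where $k_1,k_2\in K$, $a\ge b\ge c$ and $a+b+c=0$. Let $\mu(g)$ be minus the
least valuation of an entry of $g$. Then $\mu$ is subadditive, $\mu(g)=a$ and
$\mu(g^{-1})=-c$. Let $X$ be the set of $g\in G$ with $(a,b,c)=(1,0,-1)$. It
is finite and closed under inversion.

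We claim that $X$ generates $G$ and that
\begin{equation}\label{eq:length}
d(1,g)=\max\{\mu(g),\mu(g^{-1})\}.
\end{equation}
Subadditivity shows that a word representing $g$ has at least this length.
Conversely, the sum of the positive coordinates of $(a,b,c)$ is
$n=\max\{a,-c\}$, so $(a,b,c)$ is a sum of $n$ vectors, each a permutation of
$(1,0,-1)$. The partial sums $(a_j,b_j,c_j)$ give vertices
$k_1\,\mathrm{diag}(t^{-a_j},t^{-b_j},t^{-c_j})\cO^3$, and each of these is
$g_j\cO^3$ for a unique $g_j\in G$. We have $g_0=1$, $g_n=g$ and
$g_{j-1}^{-1}g_j\in X$, as required.

For $x\in X$, let $\bar x$ be the reduction of $tx$ modulo $t$. This is a
matrix of rank one over $\F_q$. Now $\mu(x_1\cdots x_n)=n$ if and only if
$\bar x_1\cdots\bar x_n\ne0$, and a product of matrices of rank one is
non-zero if and only if every product of two consecutive factors is non-zero.
Let $L$ be the set of words $x_1\cdots x_n$ with $\bar x_j\bar x_{j+1}\ne0$
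for all $j<n$. By \eqref{eq:length}, $\geo=L\cup L^{-1}$, which is 2-locally
testable.

It remains to check recurrence, and by symmetry we need only consider a
non-empty word $w=x_1\cdots x_n\in L$. Put $\Delta=\mathrm{diag}(t^{-1},1,t)$.
By simple transitivity, $X$ is a set of representatives for $K\Delta K/K$,
and, being closed under inversion, also for $K\backslash K\Delta K$. The image
of $\bar x$ depends only on $xK$, and its kernel depends only on $Kx$. Since
$K$ is transitive on the points and on the lines of the projective plane over
$\F_q$, the images of the matrices $\bar x$ are equidistributed among the
points, and their kernels among the lines. So each of the equations
$\bar x_n\bar x=0$ and $\bar x\bar x_1=0$ holds for a proportion
$(q+1)/(q^2+q+1)<1/2$ of the generators $x$. Some $x\in X$ satisfies neither,
and then $wxw\in L$.
\end{proof}

Automatic structures for groups acting simply transitively on such buildings
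were constructed by Cartwright and Shapiro~\cite{CS}. The point of the example
is that, for this choice of subgroup and generators, the language of {\em all}
geodesics is locally testable.

Trees and their products are Euclidean buildings, so the example suggests a
revised form of the conjecture in~\cite{HHR}: does every locally testable
group act properly and cocompactly on a Euclidean building? We do not know the
answer, even when the geodesics are recurrent.

\end{document}
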